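\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Finv}{\mathcal{F}^{-1}}
\newcommand{\Norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wave multipliers and chords of convex domains]
{Wave multipliers and chords of convex domains in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be the Minkowski functional of an arbitrary bounded convex domain in
the plane. We give a short proof of Cladek's $L^1$ and $H^1\to L^1$ estimates for
the multipliers $a(\rho)e^{i\rho}$. Both come from one kernel bound. We express
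the kernel on each ray through the lengths of the chords perpendicular to that
ray, and use the concavity of these lengths. The boundary is neither smoothed nor
divided into arcs.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded open convex set $\Omega\subset\R^2$ containing the origin. Its
Minkowski functional and its support function are
\[
\rho(\xi)=\inf\{t>0:\ \xi\in t\Omega\},\qquad h(x)=\sup_{\xi\in\Omega}x\cdot\xi .
\]
Fourier multipliers of the form $m\circ\rho$ are called \emph{quasiradial}. Fourier
inversion represents them as superpositions of the wave multipliers $e^{i\tau\rho}$,
which are our subject.

For smooth boundaries the sharp estimates for wave multipliers are due to Miyachi
\cite{miyachi} and Peral \cite{peral} in the case of the disc, and to Seeger, Sogge
and Stein \cite{sss} in general. A rough boundary can be flatter than any smooth one.
In their work on Bochner--Riesz means, Seeger and Ziesler \cite{sz} measured this
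flatness by means of the caps
\[
B(\theta,\delta)=\{\xi\in\partial\Omega:\ \xi\cdot\theta>h(\theta)-\delta\},
\qquad \theta\in S^1 .
\]
Such a cap consists of the boundary points at distance less than $\delta$ from the
supporting line with outer normal $\theta$. Writing $N(\Omega,\delta)$ for the least
number of these caps that cover $\partial\Omega$, one sets
\[
\kappa_\Omega=\limsup_{\delta\to0}\frac{\log N(\Omega,\delta)}{\log\delta^{-1}} .
\]
This number lies in $[0,1/2]$. It is $0$ for polygons and $1/2$ for smooth domains.

Cladek \cite{cladek} proved two theorems on wave multipliers for general $\Omega$,
and we reprove both. We keep her normalization
\begin{equation}\label{balls}
\{|\xi|\le 8\}\subset\Omega\subset\overline\Omega\subset\{|\xi|<2^M\}.
\end{equation}
By a \emph{symbol of order $-\mu$} we mean a smooth function $a:\R\to\mathbb{C}$
that vanishes near the origin and satisfies
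\[
[a]_\mu:=\max_{0\le j\le5}\ \sup_{s}\,(1+|s|)^{\mu+j}|a^{(j)}(s)|<\infty .
\]

\begin{theorem}[{\cite[Theorem 1.1]{cladek}}]\label{thmL1}
Suppose that $\Omega$ satisfies \eqref{balls}, that $\mu=\kappa_\Omega+\epsilon$ with
$\epsilon>0$, and that $a$ is a symbol of order $-\mu$. Then
$\Finv[a(\rho)e^{i\rho}]\in L^1(\R^2)$, and
\[
\Norm{\Finv[a(\rho)e^{i\rho}]}_1\le C_{M,\epsilon}\,[a]_\mu
\sum_{k\ge0}(k+1)2^{-k\mu}N(\Omega,2^{-k}).
\]
\end{theorem}

The series converges by the definition of $\kappa_\Omega$. The statement in
\cite{cladek} does not list the covering numbers among the quantities on which the
bound depends, but some such dependence is necessary; see Remark \ref{constant}.

For functions on $\R$ put $\Norm{m}_{q,\sigma}=\Norm{(1+|\tau|)^\sigma\widehat m(\tau)}_{L^q(d\tau)}$.
As in \cite{cladek}, one obtains a multiplier theorem at a single scale.

\begin{corollary}\label{cor}
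If $\chi\in C_c^\infty(0,\infty)$ and $\sigma>\kappa_\Omega$, then
\[
\Norm{\Finv[(\chi m)\circ\rho]}_1\le C_{\Omega,\chi,\sigma}\Norm{m}_{1,\sigma}.
\]
\end{corollary}

\begin{proof}[Proof that Theorem \ref{thmL1} implies Corollary \ref{cor}]
By Fourier inversion it is enough to bound $\|\Finv[\chi(\rho)e^{i\tau\rho}]\|_1$ by
$C(1+|\tau|)^\sigma$. For $|\tau|\le1$ take $a(s)=\chi(s)e^{i(\tau-1)s}$. For
$\tau\ge1$ dilate and take $a(s)=\chi(s/\tau)$, for which $[a]_\sigma\le C\tau^\sigma$.
The case $\tau\le-1$ follows by complex conjugation.
\end{proof}

The second theorem is the endpoint estimate. It is stated in \cite{cladek} for
$\kappa_\Omega=1/2$; the value of $\kappa_\Omega$ plays no part in our proof.

\begin{theorem}[{\cite[Theorem 1.3]{cladek}}]\label{thmH1}
Suppose that $\Omega$ satisfies \eqref{balls} and that $a$ is a symbol of order $-1/2$.
Then $Tf=\Finv[a(\rho)e^{i\rho}\widehat f\,]$ satisfies
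\[
\Norm{Tf}_{L^1(\R^2)}\le C_M\,[a]_{1/2}\Norm{f}_{H^1(\R^2)} .
\]
\end{theorem}

The proofs in \cite{cladek} approximate $\partial\Omega$ by smooth curves, partition it
at each scale into nearly flat arcs with neighbors of comparable length, and decompose
the kernel of each sector again in space. The endpoint needs a further approximating
curve at each frequency, and an analysis of the resulting errors. We replace these
steps by the identity \eqref{ray}, which writes the kernel on a ray as an integral
against the chord length function of $\Omega$. Apart from two short end pieces, that
function has a second derivative which is a measure of explicit mass. Two integrations
by parts then turn $r\,dr$ into $dr/r$, and the radial integral is controlled by
dilation invariance. This one computation bounds the kernel both globally and away from
its singular curve.

The use of concavity of chord lengths goes back to Podkorytov \cite{pod}, who estimated
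$\widehat{1_\Omega}$ by chords near the boundary. Brandolini, Rigoli and Travaglini
\cite{brt} and Brandolini, Iosevich and Travaglini \cite{bit} related the average decay
of $\widehat{1_\Omega}$ to approximation by polygons; see also \cite{bt,beretti}.
Section \ref{prelim} contains variants of these ideas, with full proofs. The passage
from kernel bounds to $H^1$ follows the exceptional set scheme of \cite{sss}, as does
\cite{cladek}. Our contribution is the kernel estimate, Proposition \ref{main}. Beyond
it, Theorems \ref{thmL1} and \ref{thmH1} need only Plancherel's theorem, Bernstein's
inequality and the atomic decomposition of $H^1$.

\subsection*{Multipliers without compact support}
Theorems 1.5 and 1.6 of \cite{cladek} are consequences of Theorem \ref{thmL1}. They are
contained in the following statement, the first being the case $\vartheta=0$.

\begin{theorem}\label{thmMp}
Fix a nonzero $\phi\in C_c^\infty(0,\infty)$. Let $0\le\vartheta\le1$,
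$q=2/(2-\vartheta)$ and $\sigma>(1-\vartheta)\kappa_\Omega+\vartheta/2$. For
$4/(4-\vartheta)<p<4/\vartheta$ there is a constant $C$ such that every bounded
measurable $m$ satisfies
\[
\Norm{m\circ\rho}_{M^p}\le C\sup_{t>0}\Norm{\phi\,m(t\cdot)}_{q,\sigma}.
\]
\end{theorem}

For completeness we include the deduction in Section \ref{interp}. It uses the same two
outside results as \cite{cladek}, and we claim no novelty for it.

\subsection*{Notation}
We put $R=2^M$, so that $h$ is $R$-Lipschitz and $8|x|\le h(x)\le R|x|$. In Sections
\ref{prelim}--\ref{endpoint}, constants implied by $\lesssim$ depend at most on $M$ and
$\epsilon$. We write $\theta^\perp$ for the rotation of $\theta$ by a right angle,
$\Finv F(x)=(2\pi)^{-2}\int F(\xi)e^{ix\cdot\xi}\,d\xi$, and $M^p$ for the space of
Fourier multipliers of $L^p(\R^2)$.

\section{Preliminaries on chords of convex domains}\label{prelim}

For $\theta\in S^1$ let $L_\theta(t)$ be the length of the chord
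$\{\xi\in\Omega:\ \xi\cdot\theta=t\}$. Since $\Omega$ is convex, $L_\theta$ is concave on
the interval $[-h(-\theta),h(\theta)]$; it vanishes at the endpoints and outside. For
$0<\delta\le1$ define
\[
\ell_\delta(\theta)=L_\theta(h(\theta)-\delta),\qquad
W(\delta)=\frac1\delta\int_{S^1}\ell_\delta(\theta)\,d\theta .
\]
Thus $\ell_\delta(\theta)$ is the length of the chord that cuts off the cap
$B(\theta,\delta)$. All our kernel bounds will be in terms of $W$.

\subsection*{The average chord}

\begin{lemma}\label{average}
For $0<\delta\le1$,
\begin{align}
W(\delta)&\lesssim N(\Omega,\delta)\log(2/\delta),\label{WN}\\
W(\delta)&\lesssim\delta^{-1/2}.\label{Whalf}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{average}]
Cover $\partial\Omega$ by caps $B(\theta_j,\delta)$, $1\le j\le N(\Omega,\delta)$. If $v$ is
the difference of two points of $B(\theta,\delta)\cap B(\theta_j,\delta)$, then
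$|v|\le 2R$, $|v\cdot\theta|\le\delta$ and $|v\cdot\theta_j|\le\delta$. Hence
\[
|(v\cdot\theta^\perp)(\theta_j\cdot\theta^\perp)|
=|v\cdot\theta_j-(v\cdot\theta)(\theta_j\cdot\theta)|\le2\delta .
\]
The projection of $B(\theta,\delta)$ in the direction $\theta$ covers the chord that cuts it
off, so
\[
\ell_\delta(\theta)\le\sum_j\min\Big(2R,\frac{2\delta}{|\theta_j\cdot\theta^\perp|}\Big).
\]
Each term has integral $\lesssim\delta\log(2/\delta)$ over $S^1$, which gives \eqref{WN}.

Next let $p_\pm\in\overline\Omega$ be the ends of the same chord, so that
$p_\pm\cdot\theta=h(\theta)-\delta$ and $(p_+-p_-)\cdot\theta^\perp=\ell_\delta(\theta)$.
With $\theta_\pm=\theta\pm\sqrt\delta\,\theta^\perp$ we have
\[
h(\theta_+)+h(\theta_-)\ge p_+\cdot\theta_++p_-\cdot\theta_-
=2h(\theta)-2\delta+\sqrt\delta\,\ell_\delta(\theta).
\]
The vector $\theta_\pm$ is $\sqrt{1+\delta}$ times a fixed rotation of $\theta$.
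Integration over $S^1$ therefore gives
\[
\sqrt\delta\int_{S^1}\ell_\delta\le2(\sqrt{1+\delta}-1)\int_{S^1}h+4\pi\delta\lesssim\delta,
\]
which is \eqref{Whalf}.
\end{proof}

\subsection*{Splitting the chord length function}

\begin{lemma}\label{split}
Fix $\theta\in S^1$ and $0<\delta\le1$, and put
\[
t_\pm=\pm h(\pm\theta),\qquad J=[t_-,t_-+\delta]\cup[t_+-\delta,t_+],\qquad
\ell=\ell_\delta(\theta)+\ell_\delta(-\theta).
\]
Then $L_\theta=g+w$, where $g$ has compact support, its distributional derivative $g''$ is a
measure of total variation $2\ell/\delta$, and $w$ is supported in $J$ with
$\Norm{w}_1\le2\ell\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{split}]
Let $g=L_\theta$ off $J$, and on each interval of $J$ let $g$ be the affine function that
agrees with $L_\theta$ at the two ends. Then $g$ is continuous on $\R$ and concave on
$[t_-,t_+]$, and $0\le g\le L_\theta$. The positive part of $g''$ thus consists of the two
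point masses $\ell_\delta(\pm\theta)/\delta$ at $t_\pm$. The negative part has the same
mass, because $g$ has compact support.

By concavity $L_\theta(t)/(t-t_-)$ is nonincreasing on $(t_-,t_+]$. As $t_+-t_-\ge16$, this
gives $L_\theta\le2\ell_\delta(\theta)$ on $[t_+-\delta,t_+]$. In the same way
$L_\theta\le2\ell_\delta(-\theta)$ on $[t_-,t_-+\delta]$. Since $w=L_\theta-g$ satisfies
$0\le w\le L_\theta$, the bound for $\Norm{w}_1$ follows.
\end{proof}

\section{Kernel estimates}\label{kernel}

In this section we prove Theorem \ref{thmL1}. The singular curve of the kernel is
$\{x:h(-x)=1\}$, and we use its neighborhoods
\[
E_\delta=\{x\in\R^2:\ |h(-x)-1|<\delta\},\qquad\delta>0 .
\]

\begin{proposition}\label{main}
Let $b\in C_c^\infty(0,2)$ with $\Norm{b}_{C^5}\le1$, let $\lambda\ge1$, and put
$K=\Finv[b(\rho/\lambda)e^{i\rho}]$. Then
\begin{align}
\int_{\R^2}|K(x)|\,dx&\lesssim W(1/\lambda),\label{global}\\
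\int_{\R^2\setminus E_\delta}|K(x)|\,dx&\lesssim W(\delta),\qquad0<\delta\le1.\label{off}
\end{align}
\end{proposition}

\begin{proof}[Proof that Proposition \ref{main} implies Theorem \ref{thmL1}]
Choose $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $s>0$ set
$b_0(s)=a(s)\eta(s)$ and $b_k(s)=a(2^ks)(\eta(s)-\eta(2s))$, $k\ge1$. Then
$b_k\in C_c^\infty(0,2)$ and $\Norm{b_k}_{C^5}\lesssim2^{-k\mu}[a]_\mu$, and
\begin{equation}\label{dyadic}
a(\rho)e^{i\rho}=\sum_{k\ge0}\widehat{K_k},\qquad
K_k=\Finv[b_k(2^{-k}\rho)e^{i\rho}].
\end{equation}
By \eqref{global} and \eqref{WN},
$\Norm{K_k}_1\lesssim[a]_\mu(k+1)2^{-k\mu}N(\Omega,2^{-k})$. Now sum in $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Put
\[
m(s)=b(s/\lambda)e^{is},\qquad G(u)=\frac1{(2\pi)^2}\int_0^\infty m'(s)e^{isu}\,ds .
\]
Since $\rho(\xi)<s$ exactly when $\xi\in s\Omega$, we have
$m(\rho(\xi))=-\int_0^\infty m'(s)1_{s\Omega}(\xi)\,ds$. By Fubini's theorem,
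\[
K(x)=-\frac1{(2\pi)^2}\int_0^\infty m'(s)s^2\int_\Omega e^{isx\cdot\xi}\,d\xi\,ds
=\int_\Omega G''(x\cdot\xi)\,d\xi .
\]
Slicing $\Omega$ into chords gives
\begin{equation}\label{ray}
K(r\theta)=\int_\R G''(rt)L_\theta(t)\,dt,\qquad r>0,\ \theta\in S^1 .
\end{equation}

\subsection*{Bounds for $G$}
An integration by parts shows that $G(u)=u\lambda\psi(v)$, where
\[
v=\lambda(1+u),\qquad\psi(v)=\frac{-i}{(2\pi)^2}\int b(s)e^{isv}\,ds .
\]
The functions $\psi,\psi',\psi''$ are $O((1+|v|)^{-5})$. Moreover $|u|\le1+|v|$ and
$G''(u)=2\lambda^2\psi'(v)+u\lambda^3\psi''(v)$. Consequently
\begin{equation}\label{G}
G(0)=0,\qquad\int_\R|G(u)|\frac{du}{|u|}\lesssim1,\qquad
|uG''(u)|\lesssim\frac{\lambda^3}{(1+\lambda|1+u|)^3}.
\end{equation}

\subsection*{Integration along a ray}
We prove both estimates together. For \eqref{global} let $X=\R^2$ and $\delta=1/\lambda$;
for \eqref{off} let $X=\R^2\setminus E_\delta$. Fix $\theta$, put
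$S=\{r>0:\ r\theta\in X\}$, and take $g,w,J,\ell$ from Lemma \ref{split}. It suffices to show
\begin{equation}\label{goal}
\int_S|K(r\theta)|\,r\,dr\lesssim\ell/\delta,
\end{equation}
since the integral of the right side over $S^1$ is $2W(\delta)$. Insert $L_\theta=g+w$ in
\eqref{ray} and integrate the first term by parts twice:
\[
K(r\theta)=\frac1{r^2}\int G(rt)\,g''(dt)+\int_JG''(rt)w(t)\,dt .
\]
By \eqref{G}, $\int_0^\infty|G(rt)|\,dr/r\lesssim1$ for every $t\in\R$. So the first term
contributes $\lesssim\ell/\delta$ to \eqref{goal}. Because $\Norm{w}_1\le2\ell\delta$, the
same is true of the second term once we know that
\begin{equation}\label{ends}
\int_S|G''(rt)|\,r\,dr=\frac1{t^2}\int_{tS}|uG''(u)|\,du\lesssim\delta^{-2},
\qquad t\in J .
\end{equation}

Here $|t|\ge7$. If $X=\R^2$, then \eqref{ends} is immediate from \eqref{G}, as
$\lambda=1/\delta$. If $X=\R^2\setminus E_\delta$, we claim that $|1+rt|\ge\delta/2$ for all
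$r\in S$ and $t\in J$. This is clear when $t>0$. When $t<0$, put $H=h(-r\theta)=-rt_-$, so
that $|H-1|\ge\delta$ and $r\le H/8$. Then
\[
|(1+rt)-(1-H)|=r(t-t_-)\le\frac{\delta H}8\le\frac{\delta+|H-1|}8\le\frac{|H-1|}4,
\]
and the claim follows. By \eqref{G}, the integral over $tS$ is therefore
$\lesssim\int_{|1+u|\ge\delta/2}|1+u|^{-3}\,du\lesssim\delta^{-2}$. This proves
\eqref{ends} and the proposition.
\end{proof}

\begin{remark}\label{constant}
No bound in Theorem \ref{thmL1} can depend only on $M$, $\epsilon$ and the symbol estimates.
Suppose there were one for $\epsilon=1/4$. Apply it with $a(s)=\lambda^{-1/4}b(s/\lambda)$,
$0\ne b\in C_c^\infty(1,2)$, to polygons converging to the disc of radius $9$. Polygons have
$\kappa_\Omega=0$, so Fatou's lemma would give $\Norm{K}_1\lesssim\lambda^{1/4}$ for the disc.
But there $\Norm{K}_2^2\approx\lambda^2$, and $\Norm{K}_\infty\lesssim\lambda^{3/2}$ by the
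dispersive estimate for the planar wave equation. Hence $\Norm{K}_1\gtrsim\lambda^{1/2}$, a
contradiction. In \cite{cladek} the dependence on $\Omega$ enters implicitly, when
$N(\Omega,2^{-k})$ is bounded by a power of $2^k$.
\end{remark}

\section{The endpoint estimate on $H^1$}\label{endpoint}

We turn to Theorem \ref{thmH1}. Normalize $[a]_{1/2}=1$ and define $K_k$ by \eqref{dyadic}.
Proposition \ref{main} and \eqref{Whalf} give, for $k\ge0$ and $0<\delta\le1$,
\begin{equation}\label{three}
\|\widehat{K_k}\|_\infty\lesssim2^{-k/2},\qquad\Norm{K_k}_1\lesssim1,\qquad
\int_{\R^2\setminus E_\delta}|K_k|\lesssim(2^k\delta)^{-1/2}.
\end{equation}
An \emph{atom of radius $d$} is a function $f$ supported in a disc of radius $d$, with
$\int f=0$ and $|f|\le(\pi d^2)^{-1}$. Every $f\in H^1$ is an $L^1$-convergent sum
$\sum c_jf_j$ of multiples of atoms with $\sum|c_j|\lesssim\Norm{f}_{H^1}$; see
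\cite[Chapter III]{stein}.

\begin{proposition}\label{atom}
If $f$ is an atom of radius $d$ and $\delta=\min(d,1)$, then
\[
\Norm{K_k*f}_1\lesssim\min\big(2^kd,\,(2^k\delta)^{-1/2}\big),\qquad k\ge0 .
\]
\end{proposition}

\begin{proof}[Proof that Proposition \ref{atom} implies Theorem \ref{thmH1}]
The sum of these bounds over $k\ge0$ is $\lesssim1$, uniformly in $d$. Convolution with $K_k$ is
continuous on $L^1$, so the atomic decomposition yields
$\sum_k\Norm{K_k*f}_1\lesssim\Norm{f}_{H^1}$ for all $f\in H^1$. Thus $\sum_kK_k*f$ converges
in $L^1$, and by \eqref{dyadic} its sum is $Tf$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{atom}]
We may center the disc at the origin. Since $\widehat{K_k}$ is supported in
$\{|\xi|\le2^{k+1}R\}$, Bernstein's inequality and \eqref{three} give
$\Norm{\nabla K_k}_1\lesssim2^k$. The cancellation of $f$ then gives the first bound:
\[
\Norm{K_k*f}_1\le\int|f(y)|\,\Norm{K_k(\cdot-y)-K_k}_1\,dy\lesssim2^kd .
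\]

For the second bound take the exceptional set $E=E_{(R+1)d}$. The set $\{x:h(-x)<s\}$ is the
dilate by $s$ of a subset of the unit disc, so $|E|\lesssim d+d^2\lesssim d^2/\delta$. By
Cauchy--Schwarz, Plancherel and \eqref{three},
\[
\int_E|K_k*f|\le|E|^{1/2}\|\widehat{K_k}\|_\infty\Norm{f}_2\lesssim(2^k\delta)^{-1/2}.
\]
If $x\notin E$ and $|y|\le d$, then $x-y\notin E_\delta$, because $h$ is $R$-Lipschitz. Hence
\[
\int_{\R^2\setminus E}|K_k*f|\le\Norm{f}_1\int_{\R^2\setminus E_\delta}|K_k|
\lesssim(2^k\delta)^{-1/2}.\qedhere
\]
\end{proof}

\section{Interpolation and summation over scales}\label{interp}

It remains to deduce Theorem \ref{thmMp}. The two results quoted below are used only in this
section. The first comes from an $L^4$ square function estimate.

\begin{quoted}[Cladek, {\cite[Corollary 1.2]{square}}]\label{thmA}
For $\sigma>1/2$ and $4/3\le p\le4$,
\[
\Norm{m\circ\rho}_{M^p}\le C\sup_{t>0}\Norm{\phi\,m(t\cdot)}_{2,\sigma}.
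\]
\end{quoted}

\begin{quoted}[Seeger, \cite{seeger}; see also Carbery, \cite{carbery}]\label{thmB}
Let $\Phi\in C_c^\infty(\R^2\setminus\{0\})$ be radial and nonzero, and let $1<p_0<2$ and
$\gamma>0$. If the functions $\Phi F(t\cdot)$, $t>0$, have norm at most $A$ both in $M^{p_0}$
and in the H\"older space $C^\gamma$, then $\Norm{F}_{M^p}\le CA$ for $p_0<p<p_0'$.
\end{quoted}

\begin{proof}[Proof of Theorem \ref{thmMp}]
Write $\sigma=(1-\vartheta)\kappa_\Omega+\vartheta/2+\epsilon$ and
$A=\sup_t\Norm{\phi\,m(t\cdot)}_{q,\sigma}$. Choose $\chi\in C_c^\infty(0,\infty)$ with
$\chi\circ\rho=1$ on the support of $\Phi$. Corollary \ref{cor} and Theorem \ref{thmA} bound
$(\chi u)\circ\rho$ in $M^1$ by $C\Norm{u}_{1,\kappa_\Omega+\epsilon}$, and in $M^{4/3}$ by
$C\Norm{u}_{2,1/2+\epsilon}$. Complex interpolation of the bilinear map
$(\widehat u,f)\mapsto\Finv[(\chi u)(\rho)\widehat f\,]$, as in
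\cite[Theorems 4.4.1 and 5.5.3]{bl}, gives
\begin{equation}\label{single}
\Norm{(\chi u)\circ\rho}_{M^{p_0}}\le C\Norm{u}_{q,\sigma},\qquad p_0=\frac4{4-\vartheta}.
\end{equation}

Let $u_t=\chi\,m(t\cdot)$. Since $\chi$ is a finite sum of dilates of $\phi$ multiplied by
functions in $C_c^\infty$, we have $\Norm{u_t}_{q,\sigma}\le CA$. Since
$\sigma>\vartheta/2=1/q'$, H\"older's inequality also gives $\Norm{u_t}_{C^\gamma}\le CA$ for some
$\gamma\in(0,1)$. Now $\Phi(\xi)m(\rho(t\xi))=\Phi(\xi)(\chi u_t)(\rho(\xi))$, and $\rho$ is
Lipschitz. By \eqref{single}, Theorem \ref{thmB} applies to $F=m\circ\rho$ and gives the result.
When $\vartheta=0$, we apply it with exponents greater than $1$ and arbitrarily close to $1$,
which is possible because $M^1\subset M^r$ for all $r>1$.
\end{proof}

\end{document}
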